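\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{On the Identification of Time-Inhomogeneous Diffusions from Their First Passage Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of recovering a one-dimensional diffusion, whose coefficients depend on both time and space, from the distributions of its first passage times to constant levels. The starting point is fixed. We show that these distributions determine the process as soon as one knows either the drift, or the diffusion coefficient, or the one-dimensional marginals. In the last case both coefficients are unknown. The coefficients are assumed smooth and uniformly elliptic, with one condition on the time dependence at spatial infinity. It follows that one-touch option prices determine a local volatility surface. We also derive a counterpart of Dupire's formula for first passage distributions.
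\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $(X_t,\, 0 \le t \le T)$ solve the stochastic differential equation
\begin{align}
\label{eq:sde}
 dX_t = \mu(t,X_t)\,dt + \sigma(t,X_t)\,dW_t, \qquad X_0 = 0,
\end{align}
where $(W_t)$ is a standard Brownian motion. Write $\tau_b$ for the first time at which $X$ reaches the level $b$, and set
\[ H(t,b) := \Pr(\tau_b \le t), \qquad 0 \le t \le T, \quad b \in \R. \]
To know $H$ is to know, separately for each $t$, the law of $\max_{s\le t}X_s$ and the law of $\min_{s \le t}X_s$. No joint laws are involved. Our main result (Theorem~\ref{thm:main}) says that $H$ determines the process once any one of three things is given: the drift $\mu$, the diffusion coefficient $\sigma$, or the laws of the variables $X_t$. We know of no earlier uniqueness theorem for these data in which the unknown depends on both $t$ and $x$.

Two neighbouring problems are classical. If the coefficients do not depend on time, then $1/\Exp e^{-\lambda\tau_b}$ solves an ordinary differential equation in $b$, from which they can be read off. If one is given the laws of $X_t$ in place of $H$, then the forward equation can be solved for one coefficient in terms of the other, as in Dupire's formula \cite{Dupire}. Neither argument applies here. Time dependence destroys the first equation. The second does not close on $H$, since each level $b$ comes with its own killed process, of which only the total mass is observed.

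Our proof treats the level as a variable. If two diffusions have the same $H$, then for each $b$ their difference gives a solution of a parabolic equation in $\{x<b\}$ with zero Cauchy data at $x=b$. Differentiating in $b$ produces an integral equation for the difference of the coefficients. Its kernel is not small, even on short time intervals. We make it small by subtracting further identities from the same family. Two different subtractions are needed, according to the size of $b/\sqrt t$.

The same differentiation gives a formula for the diffusion coefficient of a martingale in terms of $H$ and a Dirichlet-to-Neumann operator (Theorem~\ref{thm:dupire}).

The results are stated and compared with earlier work in Section~\ref{sec:main}. They are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}, and Section~\ref{sec:examples} works through two examples.

\section{Main Results}
\label{sec:main}

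Let $C_b^\infty$ be the set of smooth functions that are bounded together with all their partial derivatives. We call a solution of \eqref{eq:sde} \emph{regular} if $\mu,\sigma \in C_b^\infty([0,T]\times\R)$ and $\inf\sigma>0$. We put $a := \sigma^2/2$. Subscripts on functions denote partial derivatives, and a tilde marks the objects attached to a second diffusion $\ti X$, also started at zero.

One of the two processes will be required to satisfy the following condition.

\medskip
\noindent\textbf{(T)} There is a smooth positive function $\lambda(t)$ such that $\partial_t(\sigma/\lambda)$ and each of its partial derivatives are $O((1+x^2)^{-1})$ on $[0,T]\times\R$.
\medskip

This holds, for instance, if $\sigma(t,x)=\lambda(t)\sigma_0(x)$ for all large $|x|$. It places no restriction on $\mu$, nor on $\sigma$ in a bounded range of $x$.

\begin{thm}
\label{thm:main}
Let $X$ and $\ti X$ be regular diffusions such that $H=\ti H$ on $[0,T]\times\R$, and let $X$ satisfy {\em (T)}. Suppose that one of the following holds:
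\begin{itemize}
\item[{\em (a)}] $\mu=\ti\mu$ or, more generally, $\mu-\beta a=\ti\mu-\beta\ti a$ for some constant $\beta$;
\item[{\em (b)}] $\sigma=\ti\sigma$;
\item[{\em (c)}] $X_t$ and $\ti X_t$ have the same law for each $t\le T$.
\end{itemize}
Then $\mu=\ti\mu$ and $\sigma=\ti\sigma$ on $[0,T]\times\R$.
\end{thm}

\begin{rem}
The earlier uniqueness results for first passage data that we know of concern unknown functions of a single variable. Bal and Chou \cite{BalChou} recover time-independent coefficients on an interval from exit time distributions, given prior knowledge on part of the interval. Newton and Vega Coso \cite{NVC} recover both time-independent coefficients from exit data viewed as functions of the starting point. In the inverse boundary crossing problem \cite{CCCS} the process is known and the unknown is a boundary $b(t)$. In \cite{Potiron} the level is fixed and the unknown is the quadratic variation of a local martingale, as a function of time.
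\end{rem}

\begin{rem}
In case (c) neither coefficient is known. For autonomous equations and generic initial laws, the marginals alone can determine both coefficients \cite{Auto}. For time-dependent coefficients they do not, see Example~2. Theorem~\ref{thm:main} shows that the marginals of the two running extrema remove the whole ambiguity.
\end{rem}

Now let $dS_t=r(t)S_t\,dt+\Sigma(t,S_t)S_t\,dW_t$, with $S_0>0$ and the smooth function $r$ given. A one-touch option pays one unit at its maturity if $S$ has reached a given barrier by then. The process $X=\log(S/S_0)$ has $\mu+a=r$, and the prices of these options are discounted values of $H$. Taking $\beta=-1$ in case (a), we obtain the following.

\begin{cor}
\label{cor:touch}
Suppose that $\log(S/S_0)$ is regular and satisfies {\em (T)}. Then the one-touch prices, for all barriers and all maturities up to $T$, determine $\Sigma$ on $[0,T]\times(0,\infty)$ among all local volatilities for which $\log(S/S_0)$ is regular.
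\end{cor}

\begin{rem}
Hambly, Mariapragassam and Reisinger \cite{HMR}, building on \cite{BS}, derived a forward equation for barrier calls. It involves the prices for all strikes, barriers and maturities, that is, the joint law of the process and its maximum. Numerical calibration to vanilla and no-touch quotes is developed in \cite{BMR}. Corollary~\ref{cor:touch} uses no strike variable and no vanilla prices.
\end{rem}

Our last result shows how the coefficient is encoded in $H$. For a smooth function $\varphi(t)$ vanishing to infinite order at $t=0$, let $\cN_b\varphi(t):=y_x(t,b)$, where $y$ is the bounded solution of
\[ y_t=a\,y_{xx} \quad (x<b), \qquad y(t,b)=\varphi(t), \qquad y(0,x)=0. \]

\begin{thm}
\label{thm:dupire}
Let $X$ be a regular diffusion with $\mu=0$. Then, for $b>0$ and $0<t\le T$,
\begin{align}
\label{eq:dupire}
 H_t(t,b)=-a(t,b)\Big(H_{bb}(t,b)+2\,\cN_b[H_b(\cdot,b)](t)\Big).
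\end{align}
\end{thm}

The term containing $\cN_b$ depends on $a$ only through its values at earlier times and lower levels. There is a symmetric formula for $b<0$.

\begin{rem}
We do not characterize the functions $H$ that can occur. We also do not know whether (T) can be dropped, or whether $H$ alone determines both coefficients; a count of variables suggests that it does not.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof1}

The time change $t\mapsto\int_0^t\lambda^2(s)\,ds$, applied to both processes, preserves the hypotheses and replaces $\sigma$ by $\sigma/\lambda$. So we assume that $\lambda\equiv1$. We work with levels $b>0$; negative levels are covered by passing to $-X$, $-\ti X$ and $-\beta$. The constants $C,c>0$, and those implied by $O(\cdot)$, depend only on $T$, $\beta$ and the coefficients. In particular they do not depend on $b$.

We use the following facts from \cite[Ch.~IV]{LSU} about a uniformly parabolic operator with $C_b^\infty$ coefficients on a half-line. Its Dirichlet Green function $\cG(t,x;s,y)$ satisfies
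\begin{align}
\label{eq:green}
 |\cG|+\sqrt{t-s}\,\big(|\cG_x|+|\cG_y|\big)\le C\gamma_{t-s}(x-y), \qquad \gamma_t(x):=t^{-1/2}e^{-cx^2/t}
\end{align}
(Theorem~16.3 there, applied to the operator and to its adjoint). Solutions of at most exponential growth are given by Green's formula and obey the maximum principle. The local Schauder estimates hold up to the boundary.

Let $p(t,x)$ be the density of $X_t$. For $x\le b$, define $u$ and $v$ by
\[ u(t,x,b)\,dx=\Pr(X_t\in dx,\ \tau_b>t), \qquad v:=p-u. \]
All three functions solve the forward equation
\begin{align}
\label{eq:fwd}
 \varphi_t=(a\varphi)_{xx}-(\mu\varphi)_x .
\end{align}
Let $f:=H_t$ be the density of $\tau_b$. Integrating \eqref{eq:fwd} over $x<b$ gives the second of the relations
\begin{align}
\label{eq:flux}
 u=0, \qquad u_x=-f/a, \qquad u_{xx}=O(f) \qquad \text{at } x=b.
\end{align}
The third follows by evaluating \eqref{eq:fwd} at $x=b$, where $u_t=0$.

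The function $v$ has zero initial value and boundary value $p(t,b)$, which is smooth and vanishes to infinite order at $t=0$. In the variable $b-x$ this is a problem on a fixed half-line, depending smoothly on $b$, with data compatible to all orders. Hence $v$ is smooth on $\{0\le t\le T,\ b>0,\ x\le b\}$ and vanishes to infinite order at $t=0$. Its derivatives have Gaussian decay as $x\to-\infty$, locally uniformly in $b$. The same is true of $\ti v$.

We need three lemmas. For the first two, put
\[ F(t,x):=\int_0^x\frac{dy}{\sigma(t,y)}, \qquad z(x):=F(0,x), \qquad Y_t:=F(t,X_t). \]
Then $dY_t=m(t,Y_t)\,dt+dW_t$, where $m(t,F(t,x))=F_t+\mu/\sigma-\sigma_x/2$. By (T), $F_t\in C_b^\infty$, and all derivatives of $F_{tx}$ are $O((1+x^2)^{-1})$. It follows that $m\in C_b^\infty$. Note also that $c\le z'\le C$.

The first lemma uses Girsanov's theorem for pinned processes as in \cite{BC}, and the straightening of the boundary as in \cite{BD}. The Bessel bridge form of the passage density is used in \cite{IK}.

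\begin{lem}
\label{lem:dens}
{\em (i)} One has $p_x(t,x)/p(t,x)=-z(x)z'(x)/t+O(1)$.

{\em (ii)} There is a function $\chi(t,x)\le C$ with the following property. If $\varphi$ solves \eqref{eq:fwd} in an open set, then $\varphi^*:=\sigma p\,(\varphi/p)_x$ solves $\varphi^*_t=(a\varphi^*)_{xx}-(\mu\varphi^*)_x+\chi\varphi^*$ there.

{\em (iii)} For $b>0$,
\begin{align}
\label{eq:f}
 f(t,b)=\frac{z(b)}{\sqrt{2\pi t^3}}\exp\Big\{-\frac{z(b)^2}{2t}+\Psi(t,b)\Big\},
\end{align}
where $|\Psi|+|\Psi_t|\le C(1+b)$ and $|\Psi_b|\le C$.
\end{lem}

\begin{proof}
(i) Let $G(t,y):=\int_0^ym(t,\eta)\,d\eta$ and $V^0:=G_t+(m_y+m^2)/2$. By Girsanov's theorem and It\^o's formula, the density $q$ of $Y_t$ satisfies
\begin{gather*}
 \log q(t,y)=-\frac{y^2}{2t}-\frac12\log(2\pi t)+G(t,y)+\psi(t,y),\\
 \psi(t,y):=\log\Exp\exp\Big\{-t\int_0^1V^0\big(t\rho,\rho y+\sqrt t\,B_\rho\big)\,d\rho\Big\},
\end{gather*}
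where $B$ is a standard Brownian bridge. Since $V^0_y$ and $V^0_{yy}$ are bounded, so are $\psi_y$ and $\psi_{yy}$. As $p(t,x)=q(t,F(t,x))/\sigma(t,x)$, we get $p_x/p=-F/(t\sigma)+O(1)$. By (T), $\partial_t(F/\sigma)$ is bounded. So $F/\sigma=zz'+O(t)$, which proves (i).

(ii) Regard $\Pi:=\varphi/p$ as a function of $(t,y)$, where $y=F(t,x)$. Both $q$ and $q\Pi$ solve the forward equation of $Y$, so that
\[ \Pi_t=\tfrac12\Pi_{yy}+(q_y/q-m)\Pi_y . \]
Differentiating in $y$ shows that $\Pi_y$ solves the same equation with the extra term $\chi\Pi_y$, where
\[ \chi:=(q_y/q-m)_y=-1/t+\psi_{yy}\le C. \]
Hence $q\Pi_y$ solves the forward equation of $Y$ with the extra term $\chi q\Pi_y$. The corresponding density in the variable $x$ is $q\Pi_y/\sigma=\varphi^*$.

(iii) The time $\tau_b$ is the first zero of $F(t,b)-Y_t$. This process starts at $z=z(b)$, has unit diffusion coefficient, and has drift
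\begin{align}
\label{eq:n}
 n(t,\xi,b):=F_t(t,b)-m\big(t,F(t,b)-\xi\big), \qquad n\in C_b^\infty .
\end{align}
For $\xi\ge0$, set $V:=N_t+(n_\xi+n^2)/2$, where
\[ N(t,\xi,b):=\int_0^\xi n(t,\eta,b)\,d\eta=\xi F_t(t,b)+G\big(t,F(t,b)-\xi\big)-G\big(t,F(t,b)\big). \]
The first expression for $N$ gives the first two of the bounds
\begin{align}
\label{eq:Vb}
 |V_\xi|\le C, \quad |N|+|V|+|V_t|\le C(1+\xi), \quad |N_b|+|V_b|\le C\Big(1+\frac{\xi}{1+b^2}\Big).
\end{align}
The second expression and (T) give the third.

A Brownian motion started at $z$ and conditioned to hit zero first at time $t$ is a three-dimensional Bessel bridge. Girsanov's theorem therefore gives \eqref{eq:f} with
\[ \Psi(t,b)=-N(0,z,b)+\log\Exp\exp\Big\{-t\int_0^1V(t\rho,R_\rho,b)\,d\rho\Big\}. \]
Here $R_\rho:=|(1-\rho)ze+\sqrt t\,B_\rho|$, where $e$ is a unit vector and $B$ is now a standard Brownian bridge in $\R^3$. With $B^*:=\sup|B_\rho|$, we have
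\[ |R_\rho-(1-\rho)z|\le\sqrt t\,B^*, \qquad |\partial_bR_\rho|\le C, \qquad |\partial_tR_\rho|\le B^*/\sqrt t . \]
Since $V_\xi$ is bounded, the exponent under the expectation differs from a non-random number by at most $CB^*$. The normalized exponential is thus a probability density bounded by $Ce^{CB^*}$, under which $B^*$ has bounded mean. The bounds on $\Psi$, $\Psi_t$ and $\Psi_b$ now follow from \eqref{eq:Vb} by differentiating under the expectation.
\end{proof}

The next lemma controls the killed density when the level is close to the starting point.

\begin{lem}
\label{lem:near}
The function $U(t,y,b):=u(t,b-y,b)$ extends smoothly to $\{t>0,\ y\ge0,\ b\ge0\}$, with $U(t,y,0)=0$. For all $i,j\ge0$,
\[ |\partial_y^i\partial_b^jU(t,y,b)|\le C_{ij}\,t^{-(1+i+j)/2}. \]
\end{lem}

\begin{proof}
Let $\Gamma(t,\xi;s,\zeta;b)$ be the transition density of the unit diffusion with drift \eqref{eq:n}, killed at zero. Duhamel's formula gives
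\[ \Gamma_b(t,\xi;s,\zeta)=\int_s^t\!\!\int_0^\infty\partial_\eta\Gamma(t,\xi;r,\eta)\,n_b(r,\eta)\,\Gamma(r,\eta;s,\zeta)\,d\eta\,dr . \]
Differentiate this repeatedly in $b$, and at most once in $\zeta$. The worst singularity in time that appears is $(t-r)^{-1/2}(r-s)^{-1/2}$, which is integrable. Starting from \eqref{eq:green}, we obtain by induction on $k$ that
\[ |\partial_b^k\Gamma|+\sqrt{t-s}\,|\partial_\zeta\partial_b^k\Gamma|\le C_k\gamma_{t-s}(\xi-\zeta). \]

In the variables $(s,\zeta)$, the function $\partial_b^k\Gamma$ solves the backward equation with zero boundary value. The right-hand side of that equation is a combination of the functions $\partial_\zeta\partial_b^l\Gamma$, $l<k$, with $C_b^\infty$ coefficients. The Schauder estimates in cylinders of size $\sqrt{t-s}$ and induction on $k$ show that $\partial_\zeta^j\partial_b^k\Gamma=O((t-s)^{-(1+j)/2})$. The same argument, applied to this function and the forward equation in $(t,\xi)$, gives
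\[ |\partial_\xi^i\partial_\zeta^j\partial_b^k\Gamma|\le C_{ijk}(t-s)^{-(1+i+j)/2}. \]
Finally,
\[ U(t,y,b)=\Gamma\big(t,F(t,b)-F(t,b-y);0,z(b);b\big)\big/\sigma(t,b-y). \]
The inner functions and $1/\sigma$ have bounded derivatives in $(y,b)$. Moreover $z(0)=0$, and $\Gamma$ vanishes at $\zeta=0$.
\end{proof}

The difference of the two diffusions will solve an equation governed by an operator of the form
\begin{align}
\label{eq:L}
 \cL\varphi&:=\varphi_t-\ti a\varphi_{xx}+\alpha_1\varphi_x+\alpha_0\varphi-\cJ\varphi,\\
 \cJ\varphi(t,x)&:=\int_x^be^{\beta(x-y)}h(t,y)\varphi(t,y)\,dy,\notag
\end{align}
where $\alpha_0,\alpha_1,h\in C_b^\infty$ do not depend on $b$. Call a smooth function $\varphi$ on $(0,T]\times(-\infty,b]$ \emph{admissible} if it vanishes at $x=b$, tends to zero for almost every $x$ as $t\downarrow0$, and $|\varphi|+\sqrt t\,|\cL\varphi|$ grows at most exponentially in $|x|$, uniformly in $t$.

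\begin{lem}
\label{lem:trace}
For each $(t,b)$ there is a kernel $\omega(s,x)$ satisfying
\begin{align}
\label{eq:omega}
 |\omega(s,x)|\le C(t-s)^{-1/2}\gamma_{t-s}(b-x)
\end{align}
such that, for every admissible $\varphi$,
\[ -\ti a(t,b)\,\varphi_x(t,b)=\la\cL\varphi\ra, \qquad\text{where}\quad \la g\ra:=\int_0^t\!\!\int_{-\infty}^b\omega(s,x)g(s,x)\,dx\,ds . \]
\end{lem}

\begin{proof}
Let $\cG$ be the Green function of the differential operator $\cL+\cJ$. Green's formula on $[\varepsilon,t]$, with $\varepsilon\downarrow0$, shows that $\varphi$ is the Green potential of $\cL\varphi+\cJ\varphi$. Hence
\[ -\ti a(t,b)\,\varphi_x(t,b)=\iint\omega_0\,(\cL\varphi+\cJ\varphi), \qquad \omega_0(s,y):=-\ti a(t,b)\,\cG_x(t,b;s,y). \]
Define recursively
\begin{gather*}
 \omega_{k+1}(s,x):=\int_s^t\!\!\int_{-\infty}^b\cJ^*\omega_k(r,y)\,\cG(r,y;s,x)\,dy\,dr,\\
 \cJ^*\omega_k(r,y):=h(r,y)\int_{-\infty}^ye^{\beta(x-y)}\omega_k(r,x)\,dx .
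\end{gather*}
Then $\iint\omega_k\,\cJ\varphi=\iint\omega_{k+1}(\cL\varphi+\cJ\varphi)$. For $y\le b$ and $\rho\le T$ we have
\[ \int_{-\infty}^ye^{\beta(x-y)}\gamma_\rho(b-x)\,dx\le C\sqrt\rho\,\gamma_\rho(b-y), \]
with the same $c$ in $\gamma$ on both sides. Together with \eqref{eq:green} and the convolution rule for Gaussian kernels, this yields
\[ |\omega_k(s,x)|\le\frac{C^{k+1}}{k!}\,(t-s)^{(3k-1)/2}\,\gamma_{t-s}(b-x). \]
So $\iint\omega_k\,\cJ\varphi\to0$, and $\omega:=\sum_k\omega_k$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta:=a-\ti a$ in cases (a) and (c), and $\delta:=\ti\mu-\mu$ in case (b). Let
\[ \Delta(t):=\sup_{s\le t,\ x\in\R}|\delta(s,x)|. \]
There are four steps. In the first we derive a family of integral identities for $\delta$. The device of differentiating in a variable on which the unknown does not depend goes back to Bukhgeim and Klibanov \cite{BK}. In the second and third steps we combine the identities to bound $\delta(t,b)$, for large and for bounded $b/\sqrt t$ respectively. In the fourth we show that $\delta$ vanishes to infinite order at $t=0$, and then that it vanishes everywhere.

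\medskip
\textbf{Step 1:} Let $D(t,x,b):=\int_{-\infty}^x(u-\ti u)(t,y,b)\,dy$. At $x=b$ we have $D=\ti H-H=0$ and $D_x=u-\ti u=0$. Integrating \eqref{eq:fwd} gives
\begin{align}
\label{eq:D}
 D_t=(au-\ti a\ti u)_x-(\mu u-\ti\mu\ti u),
\end{align}
which can also be written as
\begin{align}
\label{eq:D2}
 D_t-\ti aD_{xx}+(\ti\mu-\ti a_x)D_x=\big((a-\ti a)u\big)_x-(\mu-\ti\mu)u .
\end{align}

We claim that in cases (a) and (b) there are a function $Z$ and an operator \eqref{eq:L} such that
\begin{align}
\label{eq:Z}
 \cL Z=\delta u, \qquad Z=Z_x=0 \ \text{ at } x=b.
\end{align}
In case (b) this is \eqref{eq:D2}, with $Z=D$ and $h=0$. In case (a), put $\nu:=\mu-\beta a=\ti\mu-\beta\ti a$ and
\[ Z(t,x,b):=-\int_x^be^{\beta(x-y)}D(t,y,b)\,dy . \]
Then $(\partial_x-\beta)Z=D$, and $Z=Z_x=0$ at $x=b$. With $I:=au-\ti a\ti u$, equation \eqref{eq:D} reads $D_t=(\partial_x-\beta)I-\nu D_x$. Consequently
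\[ (\partial_x-\beta)\big[Z_t-I+\nu Z_x-\nu_xZ\big]=-hZ, \qquad h:=\nu_{xx}-\beta\nu_x . \]
The bracket vanishes at $x=b$, so it equals $\cJ Z$. Since $I=\delta u+\ti a(Z_{xx}-\beta Z_x)$, we obtain \eqref{eq:Z} with $\alpha_1=\ti\mu$ and $\alpha_0=-\nu_x$.

Next we show that in all three cases there are functions $w$ and $K$ such that
\begin{align}
\label{eq:w}
 \cL w=\delta K, \qquad\text{and}\qquad w=w_x=0, \quad K=f/a \ \text{ at } x=b.
\end{align}

In cases (a) and (b), take
\[ w:=Z_b, \qquad K:=u_b=-v_b . \]
Evaluating \eqref{eq:Z} at $x=b$ gives $Z_{xx}=0$ there. Differentiating the identities $Z(t,b,b)=Z_x(t,b,b)=u(t,b,b)=0$ in $b$ now gives the boundary values in \eqref{eq:w}. The equation follows by differentiating \eqref{eq:Z}. The upper limit of the integral in $\cJ$ contributes nothing, because $Z(t,b,b)=0$.

In case (c) we have $p=\ti p$, and the integrated forward equations give
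\begin{align}
\label{eq:marg}
 (\mu-\ti\mu)p=(\delta p)_x .
\end{align}
The right-hand side of \eqref{eq:D2} is therefore $\delta p\,(u/p)_x$. So \eqref{eq:w} holds, with $\cL$ as in case (b), for
\[ w:=-D, \qquad K:=p\,(v/p)_x=-u_x+(p_x/p)\,u . \]
Here $u/p$ is the non-crossing probability of the pinned process. The identity $K=f/a$ at $x=b$, which we read off from \eqref{eq:flux}, is the relation between the slope of that probability and the passage density found in \cite{BD}.

Evaluating \eqref{eq:w} at $x=b$ gives $\ti aw_{xx}=-\delta f/a$. One more differentiation in $b$ then yields
\[ \cL w_b=\delta K_b, \qquad\text{and}\qquad w_b=0, \quad \ti aw_{bx}=\delta f/a \ \text{ at } x=b. \]

The functions $w$ and $w_b$ are obtained from $v-\ti v$ by differentiation in $b$ and integration in $x$, so they are admissible. So is $Z$, since $|D|\le1$, $D\to0$ as $t\downarrow0$ for $x\ne0$, and $u\le Ct^{-1/2}$. Lemma~\ref{lem:trace} gives
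\begin{align}
\label{eq:id}
 \delta(t,b)\,\frac{f(t,b)}{a(t,b)}=-\la\delta K_b\ra, \qquad \la\delta K\ra=0,
\end{align}
and, in cases (a) and (b), also
\begin{align}
\label{eq:id0}
 \la\delta u\ra=0 .
\end{align}

\medskip
\textbf{Step 2:} We show that there is an $A_0$ such that
\begin{align}
\label{eq:far}
 |\delta(t,b)|\le C\Big(\frac tb+\frac t{b^2}\Big)\Delta(t) \qquad\text{for } b\ge A_0\sqrt t .
\end{align}

We first compute $K_b$ at $x=b$. Differentiating $K(t,b,b)=f/a$ gives $K_b=(f/a)_b-K_x$. In cases (a) and (b), differentiating $u_x(t,b,b)=-f/a$ gives $K_x=-(f/a)_b-u_{xx}$. In case (c), $K_x=-u_{xx}-(p_x/p)f/a$. In view of \eqref{eq:flux}, the ratio $K_b/K$ at $x=b$ equals $2f_b/f+O(1)$ in cases (a) and (b), and $f_b/f+p_x/p+O(1)$ in case (c). By parts (i) and (iii) of Lemma~\ref{lem:dens},
\begin{align}
\label{eq:ratio}
 \frac{K_b}{K}(r,b,b)=j\,\frac{z'(b)}{z(b)}-\frac{2z(b)z'(b)}{r}+O(1), \qquad 0<r\le T,
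\end{align}
where $j=2$ in cases (a) and (b), and $j=1$ in case (c).

Fix $(t,b)$ and put
\[ \theta:=\frac{2z(b)z'(b)}t-j\,\frac{z'(b)}{z(b)}, \qquad \Phi(s,x):=K_b(s,x,b)+\theta K(s,x,b). \]
By \eqref{eq:id}, $\delta(t,b)f(t,b)/a(t,b)=-\la\delta\Phi\ra$. By \eqref{eq:ratio},
\begin{align}
\label{eq:Phib}
 |\Phi(r,b)|\le Cf(r,b)\Big(1+\frac{b(t-r)}{rt}\Big), \qquad r\le t .
\end{align}

The function $\Phi$ is bounded and has zero initial value. In cases (a) and (b) it solves \eqref{eq:fwd}. In case (c), Lemma~\ref{lem:dens}(ii), applied to $v$ and $v_b$, shows that $\sigma\Phi$ solves \eqref{eq:fwd} with an added potential $\chi\le C$. In either case, by the maximum principle, $|\Phi|$ is at most a constant times the solution of \eqref{eq:fwd} with zero initial value and boundary value $|\Phi(\cdot,b)|$. Green's formula and \eqref{eq:green} give
\[ |\Phi(s,x)|\le C\int_0^s(s-r)^{-1/2}\gamma_{s-r}(b-x)\,|\Phi(r,b)|\,dr . \]
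We combine this with \eqref{eq:omega}. Since
\[ \int\gamma_{t-s}(b-x)\gamma_{s-r}(b-x)\,dx\le\frac{C}{\sqrt{t-r}}, \qquad \int_r^t\frac{ds}{\sqrt{(t-s)(s-r)}}=\pi, \]
we obtain
\begin{align}
\label{eq:abel}
 |\delta(t,b)|\,f(t,b)\le C\Delta(t)\int_0^t\frac{|\Phi(r,b)|}{\sqrt{t-r}}\,dr .
\end{align}

By Lemma~\ref{lem:dens}(iii),
\[ \frac{f(r,b)}{f(t,b)}\le\Big(\frac tr\Big)^{3/2}\exp\Big\{-\frac{z(b)^2(t-r)}{2rt}+C(1+b)(t-r)\Big\}. \]
If $b\ge A_0\sqrt t$, then $b/(rt)\ge A_0T^{-3/2}$. For $A_0$ large enough the exponent is therefore at most $C-cb^2(t-r)/(rt)$. Insert this bound and \eqref{eq:Phib} into \eqref{eq:abel}, and substitute $\rho=(t-r)/r$. The measure $(t-r)^{-1/2}(t/r)^{3/2}dr$ becomes $\sqrt{t/\rho}\,d\rho$, and so
\[ |\delta(t,b)|\le C\Delta(t)\sqrt t\int_0^\infty\rho^{-1/2}\Big(1+\frac{b\rho}t\Big)e^{-cb^2\rho/t}\,d\rho . \]
Evaluating the integral gives \eqref{eq:far}.

\medskip
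\textbf{Step 3:} We show that for every $A>0$ there is a constant $C_A$ such that
\begin{align}
\label{eq:close}
 |\delta(t,b)|\le C_A\,t^2\int_0^t\frac{\Delta(s)\,ds}{s^{5/2}\sqrt{t-s}} \qquad\text{for } 0<b\le A\sqrt t .
\end{align}
In this range \eqref{eq:f} gives $f(t,b)\ge c_Abt^{-3/2}$, with $c_A>0$. We thus need a kernel that also carries a factor $b$. With derivatives taken at fixed $x$, put
\[ J:=\begin{cases} b\,\partial_b^2(u/b)=K_b-2K/b+2u/b^2 & \text{in cases (a) and (b)},\\ b\,\partial_b(K/b)=K_b-K/b & \text{in case (c)}.\end{cases} \]
By \eqref{eq:id} and \eqref{eq:id0}, $\delta(t,b)f(t,b)/a(t,b)=-\la\delta J\ra$.

Since $U(s,y,0)=0$, we have $U(s,y,b)/b=\int_0^1U_b(s,y,\rho b)\,d\rho$. By Lemma~\ref{lem:near}, each derivative of $U/b$ of order $k$ in $(y,b)$ is $O(s^{-1-k/2})$. The derivative in $b$ at fixed $x$ acts on functions of $(y,b)$ as $\partial_b+\partial_y$. So $|J|\le Cbs^{-2}$ in cases (a) and (b).

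In case (c), $K=U_y+(p_x/p)U$. The factor $p_x/p$ does not depend on $b$, and is $O(1+|x|/s)$ by Lemma~\ref{lem:dens}(i). Thus in all cases
\[ |J(s,x,b)|\le Cb\,s^{-2}\big(1+|x|/\sqrt s\,\big). \]
As $|x|\le A\sqrt t+(b-x)$, it follows from \eqref{eq:omega} that
\[ \int_{-\infty}^b|\omega(s,x)J(s,x,b)|\,dx\le C(1+A)\,b\,t^{1/2}s^{-5/2}(t-s)^{-1/2}. \]
Multiplying by $\Delta(s)$, integrating in $s$ and dividing by $f(t,b)$, we get \eqref{eq:close}.

\medskip
\textbf{Step 4:} By symmetry, \eqref{eq:far} and \eqref{eq:close} hold for all $b\neq0$, with $|b|$ in place of $b$ in the bounds and in the ranges.

We claim that $\Delta(t)=O(t^k)$ for every $k$. This is clear for $k=0$. Suppose that it holds for some $k$, so that $\partial_t^i\delta(0,\cdot)=0$ for $i<k$. For fixed $b\neq0$, the bound \eqref{eq:far} applies for all small $t$ and shows that $\delta(t,b)=o(t^k)$. Hence $\partial_t^k\delta(0,b)=0$, and by continuity this is true at $b=0$ as well. Since $\partial_t^{k+1}\delta$ is bounded, Taylor's formula gives $\Delta(t)=O(t^{k+1})$. The claim follows.

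Now choose $A\ge A_0$ so that $C(\sqrt T/A+A^{-2})\le1/2$, where $C$ is the constant in \eqref{eq:far}. Then choose $k\ge2$ so that
\[ C_A\int_0^1\rho^{k-5/2}(1-\rho)^{-1/2}\,d\rho\le\tfrac12 . \]
The number $\Lambda:=\sup_{0<t\le T}t^{-k}\Delta(t)$ is finite. Using \eqref{eq:far} for $|b|\ge A\sqrt t$ and \eqref{eq:close} for $0<|b|\le A\sqrt t$, we find that $|\delta(t,b)|\le\Lambda t^k/2$ for all $t$ and all $b\neq0$. Hence $\Lambda\le\Lambda/2$, and so $\delta\equiv0$.

The other pair of coefficients agree by hypothesis in cases (a) and (b), and by \eqref{eq:marg} in case (c).
\end{proof}

\section{Proof of Theorem~\ref{thm:dupire}}
\label{sec:proof2}

We use only the properties of $u$ and $v$ recorded at the beginning of Section~\ref{sec:proof1}, which do not require (T). For $x\le b$, let
\[ P(t,x,b):=\Exp\,(x-X_{t\wedge\tau_b})^+=\int_{-\infty}^x(x-y)\,u(t,y,b)\,dy . \]
Integrating \eqref{eq:fwd} twice gives $P_t=aP_{xx}$. This is Dupire's equation with a fixed barrier, see \cite{Pironneau}. Since the stopped process is a martingale,
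\[ P=b, \qquad P_x=1-H, \qquad P_{xx}=0 \qquad\text{at } x=b. \]
The functions $P_b$ and $P_{bb}$ are integrals of $-v_b$ and $-v_{bb}$. So they are bounded solutions of the same equation with zero initial value.

Differentiating the first two boundary relations in $b$, we get
\[ P_b=H, \qquad P_{bx}=-H_b \qquad\text{at } x=b. \]
The equation for $P_b$ then gives $P_{bxx}=H_t/a$ at $x=b$. Differentiating the last display in $b$, we get
\[ P_{bb}=2H_b, \qquad P_{bbx}=-H_{bb}-H_t/a \qquad\text{at } x=b. \]
By the definition of $\cN_b$, this means that $2\,\cN_b[H_b]=-H_{bb}-H_t/a$, which is \eqref{eq:dupire}. \qed

\section{Examples}
\label{sec:examples}

{\em Example {\em 1}: Brownian Motion.} Condition (T) holds for $X=W$, and Theorem~\ref{thm:main} gives the following characterization. Let $\ti X$ be a regular diffusion such that $\max_{s\le t}\ti X_s$ and $-\min_{s\le t}\ti X_s$ are both distributed as $|W_t|$ for every $t\le T$. If $\ti X$ has no drift, or has $\ti\sigma\equiv1$, or has $N(0,t)$ marginals, then it is a Brownian motion.

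The quantities used in the proofs are explicit here. Let $\phi_t$ be the $N(0,t)$ density, so that $v=\phi_t(2b-x)$ and $f=b\,\phi_t(b)/t$. Then
\[ K=\frac{2(2b-x)}t\,\phi_t(2b-x) \ \text{ in cases (a), (b)}, \qquad K=\frac{2b}t\,\phi_t(2b-x) \ \text{ in case (c)}. \]
At $x=b$ the ratios $K_b/K$ are $2/b-2b/t$ and $1/b-2b/t$, in agreement with \eqref{eq:ratio}.

Now take Laplace transforms in time, with parameter $\kappa^2/2$. The transform of $H$ is a multiple of $e^{-\kappa b}$, and $\cN_b$ becomes multiplication by $\kappa$. Formula \eqref{eq:dupire} reduces to $\kappa^2/2=-a(\kappa^2-2\kappa^2)$, that is, to $a=1/2$.

The same transform shows why the first identity in \eqref{eq:id} is not enough. For $\cL=\partial_t-\frac12\partial_x^2$ and $K=u_b$, the transform of $\la K_b\ra$ is
\[ \int_{-\infty}^be^{-\kappa(b-x)}\big(-4\kappa e^{-\kappa(2b-x)}\big)\,dx=-2e^{-\kappa b}. \]
So $\la K_b\ra=-f/a$, and every constant $\delta$ satisfies that identity. The subtraction of $\theta K$ in Step~2 is what excludes such solutions.

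\medskip
{\em Example {\em 2}: Diffusions with Brownian Marginals.} Let $g$ be a smooth function with compact support in $(0,T)\times\R$ and $|g|<1/2$. Put
\[ a:=\tfrac12+g, \qquad \mu:=g_x-xg/t . \]
The resulting diffusion is regular and satisfies (T). Since $(g\phi_t)_x=\mu\phi_t$, the function $\phi_t(x)$ solves its forward equation, so $X_t$ has the law $N(0,t)$ for every $t$ and every choice of $g$. The marginals therefore cannot distinguish between the members of this infinite-dimensional family. By case (c) of Theorem~\ref{thm:main}, any two of them differ in the law of the first passage time to some level.

\begin{thebibliography}{99}

\bibitem{BMR} A. Bain, M. Mariapragassam and C. Reisinger. Calibration of local-stochastic and path-dependent volatility models to vanilla and no-touch options. arXiv:1911.00877.

\bibitem{BalChou} G. Bal and T. Chou. On the reconstruction of diffusions from first-exit time distributions. {\em Inverse Problems} 20 (2004), 1053--1065.

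\bibitem{BC} P. Baldi and L. Caramellino. Asymptotics of hitting probabilities for general one-dimensional pinned diffusions. {\em Ann. Appl. Probab.} 12 (2002), 1071--1095.

\bibitem{BD} K. Borovkov and A.N. Downes. On boundary crossing probabilities for diffusion processes. {\em Stochastic Process. Appl.} 120 (2010), 105--129.

\bibitem{BS} G. Brunick and S. Shreve. Mimicking an It\^o process by a solution of a stochastic differential equation. {\em Ann. Appl. Probab.} 23 (2013), 1584--1628.

\bibitem{BK} A.L. Bukhgeim and M.V. Klibanov. Global uniqueness of a class of multidimensional inverse problems. {\em Soviet Math. Dokl.} 24 (1981), 244--247.

\bibitem{CCCS} X. Chen, L. Cheng, J. Chadam and D. Saunders. Existence and uniqueness of solutions to the inverse boundary crossing problem for diffusions. {\em Ann. Appl. Probab.} 21 (2011), 1663--1693.

\bibitem{Dupire} B. Dupire. Pricing with a smile. {\em Risk} 7 (1994), 18--20.

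\bibitem{HMR} B. Hambly, M. Mariapragassam and C. Reisinger. A forward equation for barrier options under the Brunick \& Shreve Markovian projection. {\em Quant. Finance} 16 (2016), 827--838.

\bibitem{IK} T. Ichiba and C. Kardaras. Efficient estimation of one-dimensional diffusion first passage time densities via Monte Carlo simulation. {\em J. Appl. Probab.} 48 (2011), 699--712.

\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov and N.N. Ural'tseva. {\em Linear and Quasi-linear Equations of Parabolic Type.} American Mathematical Society, Providence, 1968.

\bibitem{NVC} T. Newton and J.A. Vega Coso. Exit-pair rigidity, neutral restart laws, and inverse reconstruction in one dimension. arXiv:2611.27853.

\bibitem{Auto} On the identifiability of autonomous stochastic differential equations from time marginals. Preprint, arXiv:2612.19814.

\bibitem{Pironneau} O. Pironneau. Dupire-like identities for complex options. {\em C. R. Math. Acad. Sci. Paris} 344 (2007), 127--133.

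\bibitem{Potiron} Y. Potiron. First passage time and inverse problem for continuous local martingales. {\em J. Statist. Plann. Inference} 243 (2026), 106376.

\end{thebibliography}

\end{document}
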